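\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SYZ}{\mathrm{SYZ}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

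\begin{document}

\title{A short proof of all genus open mirror symmetry for footballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the all genus open mirror theorem of Lan, Yu and Zong for footballs, descendants included. Integrating the quadratic loop equation around the neck of the mirror curve gives the same recursion as cutting an edge in the localization formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Topological recursion and the closed string sector}
The Chekhov--Eynard--Orantin topological recursion \cite{EO07} attaches multidifferentials $\omega_{g,n}$ to a spectral curve. On the mirror curve of a toric Calabi--Yau 3-orbifold they encode the Gromov--Witten invariants of all genera. This is the Remodeling Conjecture \cite{BKMP09}, proved in \cite{EO15,FLZ20}. The analogous statement for $\bP^1$ was conjectured in \cite{NS14} and proved in \cite{DOSS14}. Equivariant versions are due to Fang--Liu--Zong \cite{FLZ17} for $\bP^1$, to Tang \cite{Tang} for weighted projective lines, and to Lan \cite{Lan25} for the footballs $\cF(m,r)$.

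\subsubsection{The open string sector}
Open invariants of $(\bP^1,\mathbb{RP}^1)$ in all genera were studied in \cite{BNPT22}, and Yu--Zong \cite{YZ} proved a mirror theorem for them. Lan--Yu--Zong \cite{LYZ} extended that theorem to footballs and added descendants.

Their proof compares two sums over stable graphs. One comes from Givental's formula \cite{Giv01,Zong15} and the other from \cite{DOSS14}. Matching the weights requires the genus zero mirror theorem \cite{CCIT15} and an equality of $R$-matrices, which \cite{Lan25} obtains from orbifold quantum Riemann--Roch and the asymptotics of oscillatory integrals. The disk and the annulus need separate arguments. The descendant statement also uses the central charge formula of \cite{Fang20,Lan25}.

\subsubsection{A proof by gluing}
We use none of these results. Localization builds the invariants of $\cF(m,r)$ from those of the charts $[\bC/\bZ_r]$ and $[\bC/\bZ_m]$, and cutting one edge of a localization graph gives a recursion in the degree. Near the large radius limit the mirror curve also has two halves, joined by a long neck. One contour integral around the neck shows that the B-model satisfies the same recursion (Proposition \ref{prop:B}). This reduces the theorem to a single chart. An induction on the number of twisted insertions then reduces it to a statement about Hurwitz numbers.

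Several of the ideas are borrowed. Okounkov--Pandharipande \cite{OP06} and Johnson \cite{Joh09} reduced the closed theory of $\bP^1$ and of footballs to Hurwitz numbers by localization. Eynard--Orantin \cite{EO15} compared a degenerating mirror curve with localization graphs. Varying a neck by integrating the stress tensor around it is a standard device of conformal field theory. Proposition \ref{prop:Lambert} is the orbifold Bouchard--Mari\~no theorem of \cite{BHLM14,DLN16}; we include its proof, by the method of \cite{EMS11,DLPS15}. Proposition \ref{prop:chart} is close to the ELSV-type formula of Borot--Do--Karev--Lewa\'nski--Moskovsky \cite{BDKLM}, and the idea of deforming the spectral curve to reach it is theirs. To our knowledge, Proposition \ref{prop:B} and the resulting proof are new.

\subsection{Main results}
Let $F_{g,n}(\bt,Q;X_1,\dots,X_n)$ be the generating function of the equivariant open invariants of $(\cF(m,r),S^1)$ with genus $g$ and $n$ boundary circles. Let $W_T$ be the equivariant superpotential and $\tau$ the mirror map. Let $W_{g,n}$ be the potential obtained by expanding $\omega_{g,n}$ in $X=e^{-W_T/\bp}$. These objects are those of \cite{LYZ} and are recalled below. We prove both main theorems of that paper.

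\begin{theorem}\label{thm:main}
For all $m,r\geq1$, $g\geq0$ and $n>0$,
\[
W_{g,n}(\bq,X_1,\dots,X_n)=F_{g,n}(\tau(\bq),1;X_1,\dots,X_n).
\]
\end{theorem}

Let $W_{g,(n_1,n_2)}$ be obtained from $\omega_{g,n_1+n_2}$ by expanding only the last $n_2$ variables. The paths $\SYZ(\cL)$ and the classes $\kappa(\cL)$ are defined in Section \ref{sec:desc}; see Remark \ref{rem:signs} for the signs in $\kappa$.

\begin{theorem}\label{thm:desc}
Suppose $2g-2+n_1+n_2>0$. At $\bt=\tau(\bq)$ and $Q=1$,
\begin{multline*}
\int_{\SYZ(\cL_1)}\!\!\cdots\int_{\SYZ(\cL_{n_1})}
e^{\sum_i W_T(y_i)/z_i}\,W_{g,(n_1,n_2)}\\
=\sum_{\mu\in(\bZ_{\neq0})^{n_2}}
\llangle\frac{\kappa(\cL_1)}{z_1-\psi},\dots,\frac{\kappa(\cL_{n_1})}{z_{n_1}-\psi}\rrangle_{g,\mu}
\prod_{j=1}^{n_2}X_{n_1+j}^{\mu_j}.
\end{multline*}
\end{theorem}

The results we quote are the virtual localization formula, the string and divisor equations, the Johnson--Pandharipande--Tseng formula, the cut-and-join equation, and the symmetry of $\omega_{g,n}$. From \cite{LYZ,Lan25} we take only definitions and normalizations.

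\section{Equivariant closed Gromov--Witten theory of $\cF(m,r)$}

\subsection{Equivariant cohomology}
The football $\cF(m,r)$ is $\bP^1$ with two orbifold points $p_r$ and $p_{-m}$, of orders $r$ and $m$. It carries the action of a torus $T$ with equivariant parameters $\bw_{-m},\dots,\bw_r$. Put
\[
\bp_+=\sum_{l=1}^r l\bw_l,\qquad \bp_-=\sum_{l=1}^m l\bw_{-l},\qquad \bp=\bp_+-\bp_-.
\]
The tangent weights at $p_r$ and $p_{-m}$ are $\bp/r$ and $-\bp/m$. We regard the $\bw_l$ as complex numbers with $\bp\ne0$.

The equivariant Chen--Ruan cohomology has a basis consisting of the classes $\one_{h,r}$ ($0\le h<r$), of age $h/r$ at $p_r$, and $\one_{-h,-m}$ ($0\le h<m$), of age $h/m$ at $p_{-m}$. The first index is read modulo the second. The unit is $\one=\one_{0,r}+\one_{0,-m}$, and $H=-\bp_-\one_{0,r}-\bp_+\one_{0,-m}$ is a divisor class of degree one. The dual basis for the Poincar\'e pairing $(\,,)$ is
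\begin{gather*}
\one^*_{0,r}=\bp\one_{0,r},\qquad \one^*_{0,-m}=-\bp\one_{0,-m},\\
\one^*_{h,r}=r\one_{-h,r},\qquad \one^*_{h,-m}=m\one_{-h,-m}\qquad(h\not\equiv0).
\end{gather*}

\subsection{Virtual localization formula}
Write
\[
\llangle a_1,\dots,a_n\rrangle_g=\sum_{d,l\ge0}\frac{Q^d}{l!}\langle a_1,\dots,a_n,\bt^l\rangle_{g,n+l,d}
\]
for the equivariant descendant correlators, where $\psi$ is the cotangent class of the coarse curve. The unstable terms of degree zero are
\[
\Big\langle\frac a{z-\psi}\Big\rangle=z(\one,a),\quad
\Big\langle\frac a{z-\psi},b\Big\rangle=(a,b),\quad
\Big\langle\frac a{z-\psi},\frac b{z'-\psi}\Big\rangle=\frac{(a,b)}{z+z'}.
\]
A superscript $+$ or $-$ denotes the degree zero contribution of $p_r$ or $p_{-m}$. If $\lambda_j$ are the Hurwitz--Hodge classes of the tangent character and $\{\cdot\}$ is the fractional part, then
\begin{equation}\label{eq:vertex}
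\Big\langle\prod_i\one_{h_i,r}\psi^{k_i}\Big\rangle^+_g
=\int_{\Mbar_{g,(h_i)}(\mathcal B\bZ_r)}\prod_i\psi_i^{k_i}
\sum_j(-1)^j\lambda_j\Big(\frac\bp r\Big)^{g-1-j+\sum_i\{h_i/r\}}.
\end{equation}
For $\mu\in\bZ_{\ne0}$ let $a=r$ if $\mu>0$ and $a=-m$ if $\mu<0$, and set
\begin{equation}\label{eq:Phi}
e_\mu=\frac{(\mu/\bp)^{\lfloor\mu/a\rfloor}}{\lfloor\mu/a\rfloor!},\qquad
\gamma_\mu=\frac{e_\mu}{\mu}\one^*_{\mu,a},\qquad
\Phi_\mu=\frac{\gamma_\mu}{\bp/\mu-\psi}.
\end{equation}

\begin{theorem}[{\cite{GP99}, \cite[Theorem 137]{Liu13}}]\label{thm:loc}
The correlator $\llangle a_1,\dots,a_n\rrangle_g$ is a sum over connected graphs of total genus $g$, each weighted by $1/|\mathrm{Aut}|$. A vertex lies over $p_r$ or $p_{-m}$, has a genus, and carries some of the $a_i$. An edge joins a vertex over $p_r$ to a vertex over $p_{-m}$ and has a degree $d>0$. It inserts at its two ends the tensor
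\[
\frac{Q^de_de_{-d}}{d}\,\frac{\one^*_{d,r}}{\bp/d-\psi}\otimes\frac{\one^*_{-d,-m}}{-\bp/d-\psi}
=-d\,Q^d\,\Phi_d\otimes\Phi_{-d}.
\]
A vertex contributes the correlator $\llangle\cdots\rrangle^\pm$ of all its insertions.
\end{theorem}

In particular, a correlator with an insertion $a/(z-\psi)$ has coefficients that are rational in $z$, and we always read it in this way. For $a=\gamma_\mu$ these functions are regular at $z=\bp/\mu$, so $\Phi_\mu$ may be used as an insertion.

\subsection{The mirror map}
Let $\bq=(q_*,q_{-m+1},\dots,q_{r-1})$ and put
\begin{gather*}
V_+(Y)=Y^r+\sum_{l=1}^{r-1}q_lY^l,\qquad V_-(U)=U^m+\sum_{l=1}^{m-1}q_{-l}U^l,\\
c=q_0-\sum_{l=-m+1}^{r-1}\bw_l\log q_l-\bp_-\log q_*.
\end{gather*}
The mirror map is
\[
\tau(\bq)=c\one+(H+\bp_-)\log q_*+\tau',\qquad
\tau'=\sum_{h=1}^{r-1}t^h\one_{h,r}+\sum_{h=1}^{m-1}t^{-h}\one_{-h,-m},
\]
where, with fractional powers expanded at infinity,
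\begin{equation}\label{eq:mirror}
t^h=\frac r{r-h}[Y^0]V_+^{1-h/r},\qquad t^{-h}=\frac m{m-h}[U^0]V_-^{1-h/m}.
\end{equation}
The multinomial theorem turns \eqref{eq:mirror} into the formula of \cite{Lan25}. Since $t^h-q_h$ is a polynomial in $q_{h+1},\dots,q_{r-1}$ without constant term, $t^1,\dots,t^{r-1}$ are coordinates centred at $q_1=\dots=q_{r-1}=0$.

By the string and divisor equations, a correlator at $(\bt,Q)=(\tau(\bq),1)$ is the correlator at $(\tau',q_*)$, with one extra factor for each insertion $a/(z-\psi)$:
\begin{equation}\label{eq:divisor}
e^{c/z}\ \text{ if $a$ is supported at $p_r$},\qquad
e^{c/z}q_*^{-\bp/z}\ \text{ if $a$ is supported at $p_{-m}$}.
\end{equation}
So it is a power series in $\bq$ times an explicit factor.

\begin{convention}
In the B-model $c$ is an additive constant in $W_T$, and it produces the same factors $e^{c/z}$. We therefore drop $c$ on both sides, omit $q_0$ from $\bq$, and evaluate all correlators at $(\tau(\bq),1)$.
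\end{convention}

\section{Equivariant open Gromov--Witten theory of $(\cF(m,r),S^1)$}

\subsection{Open invariants}
The open invariants are defined in \cite[Section 3]{LYZ} as integrals over the torus fixed locus. A fixed map is a closed fixed map with disks attached. A disk of winding number $\mu$ is attached over $p_a$, with $a$ as in \eqref{eq:Phi}. In the normalization of \cite{LYZ}, the disk and its node contribute
\[
\frac{D(\mu)\,\one_{-\mu,a}}{\frac\bp\mu\big(\frac\bp\mu-\psi\big)},\qquad
D(\mu)=\mathrm{sgn}(\mu)\Big(\frac a\bp\Big)^{1-\delta_{0,\{\mu/a\}}}\frac{\bp^2}{\mu^2}\,e_\mu .
\]
This is exactly $\Phi_\mu$. For $\mu=(\mu_1,\dots,\mu_n)\in(\bZ_{\ne0})^n$ the definition thus reads
\begin{equation}\label{eq:open}
\llangle a_1,\dots,a_k\rrangle_{g,\mu}=\llangle a_1,\dots,a_k,\Phi_{\mu_1},\dots,\Phi_{\mu_n}\rrangle_g,
\end{equation}
and
\[
F_{g,n}=\sum_\mu F_g(\mu)\prod_iX_i^{\mu_i},\qquad F_g(\mu)=\llangle\Phi_{\mu_1},\dots,\Phi_{\mu_n}\rrangle_g.
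\]
When all $\mu_i>0$, put $F_g^+(\mu)=\llangle\Phi_{\mu_1},\dots,\Phi_{\mu_n}\rrangle^+_g$. Let $F_g^-(\mu)$ be the same series with $(r,\bp,V_+)$ replaced by $(m,-\bp,V_-)$.

\subsection{The gluing equation}
Let $G_g$ be a family of symmetric functions of any positive number of arguments, with $G_{-1}=0$. For $\mu=(\mu_i)_{i\in I}$ write
\[
G^{(2)}_g(a,b;\mu)=G_{g-1}(a,b,\mu)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}G_{g_1}(a,\mu_{I_1})\,G_{g_2}(b,\mu_{I_2}).
\]
No term is omitted from the sum. Let $|\mu|_-=\sum_{\mu_i<0}|\mu_i|$.

\begin{defn}
A family of series $G_g(\mu)\in\bC[[\bq]]$, with $\mu\in(\bZ_{\neq 0})^n$ and $n>0$, is \emph{glued from $G^+$ and $G^-$} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] $G_g(\mu)$ is divisible by $q_*^{|\mu|_-}$. At $q_*=0$ the quotient is $G^+_g(\mu)$ if all $\mu_i>0$, is $(-1)^nG^-_g(-\mu)$ if all $\mu_i<0$, and is zero otherwise.
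\item[(G2)] $\displaystyle q_*\frac{\partial}{\partial q_*}G_g(\mu)=|\mu|_-\,G_g(\mu)-\sum_{d>0}d^2\,G_g^{(2)}(d,-d;\mu)$.
\end{enumerate}
\end{defn}

\begin{lma}\label{lma:unique}
At most one family is glued from given $G^+$ and $G^-$.
\end{lma}
\begin{proof}
Write $G_g(\mu)=q_*^{|\mu|_-}\sum_{k\ge0}G_{g}^{k}(\mu)q_*^k$. Condition (G1) gives $G^0$. Condition (G2) expresses $kG^k$ through the $G^j$ with $j<k$, because the argument $-d$ brings an extra factor $q_*^d$.
\end{proof}

\begin{prop}\label{prop:A}
$F$ is glued from $F^+$ and $F^-$.
\end{prop}
\begin{proof}
By \eqref{eq:divisor}, $F_g(\mu)$ is $q_*^{|\mu|_-}$ times the graph sum of Theorem \ref{thm:loc} at $(\bt,Q)=(\tau',q_*)$. At $Q=0$ only graphs with one vertex remain. This gives (G1), where the sign comes from the factor $1/\mu$ in $\gamma_\mu$.

The operator $Q\partial_Q$ marks an edge and multiplies by its degree $d$. Cut the marked edge. The result is either one graph of genus $g-1$ or two graphs whose genera add up to $g$. It carries the new insertions $\Phi_d$ and $\Phi_{-d}$ and the factor $-d^2Q^d$. Since $Q^d=q_*^d$ is the factor that \eqref{eq:divisor} attaches to $\Phi_{-d}$, we obtain (G2).
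\end{proof}

\subsection{Orbifold Hurwitz numbers}
Let all $\mu_i>0$ and put $b=2g-2+n+\sum_i\mu_i/r$. Consider connected genus $g$ covers of $\bP^1$ with profile $(r,\dots,r)$ over $0$, labelled profile $\mu$ over $\infty$, and $b$ further fixed simple branch points. Let $\mathsf H_g(\mu)$ be their automorphism-weighted number divided by $b!$. It is zero unless $r\mid\sum_i\mu_i$. The Johnson--Pandharipande--Tseng formula \cite[Theorem 1, with $\gamma=\emptyset$]{JPT11} states that
\[
\mathsf H_g(\mu)=r^{1-g+\sum_i\{\mu_i/r\}}\prod_i\frac{\mu_i^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!}
\int_{\Mbar_{g,-\mu}(\mathcal B\bZ_r)}\frac{\sum_j(-r)^j\lambda_j}{\prod_i(1-\mu_i\psi_i)},
\]
with the usual conventions in the unstable cases. The moduli space has dimension $3g-3+n$, so comparison with \eqref{eq:vertex} gives $F^+_g(\mu)|_{\bq=0}=\bp^{-b}\,\mathsf H_g(\mu)$. The cut-and-join equation for $\mathsf H_g$ (see \cite[Theorem 2.2]{BHLM14}) therefore says that, at $\bq=0$,
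\begin{multline}\label{eq:cutjoin}
\bp\,b\,F_g^+(\mu)=\sum_{i<j}(\mu_i+\mu_j)F^+_g(\mu_i+\mu_j,\mu_{I\setminus\{i,j\}})\\
+\frac12\sum_i\sum_{\substack{k+l=\mu_i\\k,l>0}}kl\,(F^+)^{(2)}_g(k,l;\mu_{I\setminus i}).
\end{multline}

\section{Mirror curve and topological recursion}

\subsection{Mirror curve and B-model open potentials}\label{sec:curve}
Let $Y=e^y$, $U=q_*/Y$ and $V=V_+(Y)+V_-(U)$. The superpotential of \cite{LYZ} is $W_T=V-\bp y+c$. With $c$ dropped, put
\[
x=V-\bp y,\qquad X=e^{-x/\bp}=Ye^{-V/\bp},\qquad \mathsf D=X\frac{d}{dX}.
\]
We take $\bq$ small. For $q_*\ne0$ the form $dx$ has $m+r$ simple zeros $P_\alpha$. Of these, $r$ are near the roots of $rY^r=\bp$ and $m$ are near the roots of $mU^m=-\bp$. Let $Y\mapsto\hat Y$ be the local involution at $P_\alpha$ preserving $x$, and write $\hat f(Y)=f(\hat Y)$.

Let $\omega_{0,2}=B=dY_1dY_2/(Y_1-Y_2)^2$. For $I=\{1,\dots,n\}$ and $2g-1+n>0$ define
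\begin{multline}\label{eq:TR}
\omega_{g,n+1}(Y_0,Y_I)=\sum_\alpha\Res_{Y=P_\alpha}\frac{\int_Y^{\hat Y}B(Y_0,\cdot)}{2(y-\hat y)\,dx}
\Big(\omega_{g-1,n+2}(Y,\hat Y,Y_I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(Y,Y_{I_1})\,\omega_{g_2,|I_2|+1}(\hat Y,Y_{I_2})\Big),
\end{multline}
where the prime omits the terms containing $\omega_{0,1}$. These \emph{stable} forms are symmetric and rational, with poles only at the $P_\alpha$ \cite{EO07}. We also put
\[
\omega_{0,1}=V\frac{dX}X,\qquad
\tilde\omega_{g,n}=\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]
The B-model open potential is $W_{g,n}=\sum_{\mu\in(\bZ_{\ne0})^n}W_g(\mu)\prod_iX_i^{\mu_i}$, where
\begin{equation}\label{eq:W}
W_g(\mu)=\Res_{Y_1=0}\cdots\Res_{Y_n=0}\ \tilde\omega_{g,n}\prod_i\frac{X_i^{-\mu_i}}{\mu_i}.
\end{equation}
For $(g,n)=(0,2)$ the two terms of $\tilde\omega_{0,2}$ are first expanded in $|Y_1|>|Y_2|$ and $|X_1|>|X_2|$ respectively. For $(g,n)=(0,1)$, integration by parts gives $W_0(\mu)=\bp\mu^{-2}\Res_{Y=0}X^{-\mu}dy$, which is the definition in \cite{LYZ}.

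We also use the \emph{half curve}, for which $V=V_+(Y)$ and there are $r$ points $P_\alpha$. Sections \ref{sec:curve}, \ref{sec:loop} and \ref{sec:laplace} apply to it as well. We write $W_g^+(\mu)$, $\mu_i>0$, for its coefficients \eqref{eq:W}. Replacing $(r,\bp,V_+)$ by $(m,-\bp,V_-)$ defines $W^-_g(\mu)$.

\subsection{Loop equations}\label{sec:loop}
The three lemmas of this subsection are standard \cite{EO07,BEO15}. We prove them in the form we need.

Call a meromorphic function $f$ \emph{tame} if $f+\hat f$ is holomorphic at every $P_\alpha$. Near $P_\alpha$ the sum $f+\hat f$ is a meromorphic function of $X$, which gives the following facts.
\begin{itemize}
\item A function with at most simple poles at the $P_\alpha$ is tame.
\item $f$ is tame if and only if $\mathsf Df$ is tame.
\item Differentiation in a parameter at fixed $X$ preserves tameness.
\item If $f$ is tame, then $\Res_{P_\alpha}X^kf\,dx=0$ for all $k\in\bZ$.
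\end{itemize}
Let $w_g(Y_1,\dots,Y_n)$ and $\tilde w_g$ be the quotients of $\omega_{g,n}$ and $\tilde\omega_{g,n}$ by $\prod_idX_i/X_i$. Thus $w_0(Y)=V$, and $w_0(Y_1,Y_2)-\tilde w_0(Y_1,Y_2)$ equals
\[
K(X_1,X_2)=\frac{X_1X_2}{(X_1-X_2)^2}.
\]
Put $\Theta_g(Y;Y_I)=w_g^{(2)}(Y,Y;Y_I)$, where the undefined term $w_0(Y,Y)$ of $\Theta_1(Y;\emptyset)$ is read as $\tilde w_0(Y,Y)$. Separating the terms that contain $K$ gives
\begin{multline}\label{eq:split}
\tfrac12\Theta_g(Y;Y_I)=\tfrac12\tilde w_g^{(2)}(Y,Y;Y_I)+\sum_{i\in I}K(X,X_i)\,\tilde w_g(Y,Y_{I\setminus i})\\
+\delta_{g,0}\delta_{|I|,2}\prod_{i\in I}K(X,X_i).
\end{multline}

\begin{lma}\label{lma:loop}
The functions $w_g(Y,Y_I)$ and $\Theta_g(Y;Y_I)$ are tame in $Y$.
\end{lma}
\begin{proof}
If $g=0$ and $|I|\le1$, they have at most simple poles at the $P_\alpha$. Otherwise let $w=w_g(Y,Y_I)$, and write the bracket in \eqref{eq:TR} as $S\cdot(dX/X)^2$. Then $\hat S=S$ and $(y-\hat y)dx=-(V-\hat V)dX/X$, so \eqref{eq:TR} becomes
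\[
\omega_{g,n+1}(Y_0,Y_I)=\sum_\alpha\Res_{Y=P_\alpha}\frac{dY_0}{Y_0-Y}\,\frac{S}{V-\hat V}\,\frac{dX}X .
\]
The right side is the sum of the principal parts of $\frac S{V-\hat V}\frac{dX}X$. Hence $u=w-S/(V-\hat V)$ has at most a simple pole at $P_\alpha$. It follows that both
\[
w+\hat w=u+\hat u\quad\text{and}\quad w_g^{(2)}(Y,\hat Y;Y_I)=V(w+\hat w)-(V-\hat V)u
\]
are holomorphic at $P_\alpha$.

Finally, $\Theta_g+\hat\Theta_g+2w_g^{(2)}(Y,\hat Y;Y_I)$ is the sum of $w_g^{(2)}(\cdot,\cdot\,;Y_I)$ over $\{Y,\hat Y\}^2$. This sum is holomorphic, since every $w_{g'}$ is tame in each variable. For the exceptional term of $\Theta_1(Y;\emptyset)$, use that the sum of $B$ over $\{Y_1,\hat Y_1\}\times\{Y_2,\hat Y_2\}$ is $2dX_1dX_2/(X_1-X_2)^2$ plus a holomorphic multiple of $dX_1dX_2$. This is immediate in a coordinate $\zeta$ with $X=X(P_\alpha)+\zeta^2$.
\end{proof}

\begin{lma}\label{lma:vanish}
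Let $E$ be a rational function such that $E\,dx$ has poles only at the $P_\alpha$. If $E$ and $VE$ are tame, then $E=0$.
\end{lma}
\begin{proof}
The function $(V-\hat V)E=(VE+\hat V\hat E)-\hat V(E+\hat E)$ is holomorphic at $P_\alpha$, where $V-\hat V=\bp(y-\hat y)$ has a simple zero. So $E\,dx$ is a holomorphic form on $\bP^1$.
\end{proof}

\begin{lma}\label{lma:var}
Let $\partial$ be a vector field on the space of parameters $\bq$, acting at fixed $Y$. Let $\Lambda$ be a Laurent polynomial in $Y$ with $d\Lambda=(\partial V)dy$. Let $\delta$ be the derivative along $\partial$ at fixed $X_1,\dots,X_n$. Then for all $g\ge0$ and $n>0$,
\[
\delta\omega_{g,n}(Y_I)=-\Big(\Res_{Y=0}+\Res_{Y=\infty}\Big)\Lambda(Y)\,\omega_{g,n+1}(Y,Y_I).
\]
\end{lma}
\begin{proof}
Write the right side as $\cR\omega_{g,n+1}$. We have $\delta V=\bp\,\delta y=-\bp\,\partial V/\partial_yx$. Hence $\delta\omega_{0,1}=d\Lambda$, which equals $\cR B$ by the residue theorem.

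We continue by induction on $2g-2+n$. Let $E=(\delta\omega_{g,n}-\cR\omega_{g,n+1})/\prod_i(dX_i/X_i)$. In each variable, $\partial-\delta$ is the Lie derivative along $v(Y)\partial_Y$, where $v=Y\partial V/\partial_yx$. This vector field on $\bP^1$ has poles only at the $P_\alpha$. So $E\,dx_1$ has no other poles in $Y_1$. For $(g,n)=(0,2)$ this uses that $\delta B=-d_1d_2\frac{v(Y_1)-v(Y_2)}{Y_1-Y_2}$ is regular on the diagonal. By the Leibniz rule and the induction hypothesis,
\[
\delta\Theta_g(Y_1;Y_2,\dots,Y_n)-\cR\Big(\Theta_g(Y_1;Y_2,\dots,Y_n,Y)\frac{dX}X\Big)=2V(Y_1)E .
\]
By Lemma \ref{lma:loop}, both $E$ and $V(Y_1)E$ are therefore tame in $Y_1$. Lemma \ref{lma:vanish} gives $E=0$.
\end{proof}

\subsection{The neck of the mirror curve}
Fix $\epsilon>0$ with $r\epsilon^r+m\epsilon^m<|\bp|$. The \emph{neck} is the annulus $A=\{|Y|\le\epsilon,\ |U|\le\epsilon\}$. For small $\bq$ we have $|\partial_yV|<|\bp|$ on $A$. So $\log X=y-V/\bp$ is injective on the strip covering $A$. It commutes with translation by $2\pi i$, so $X$ is a coordinate on $A$. Its image contains a round annulus, because $V$ stays bounded on $A$ as $q_*\to0$.

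Every $\tilde\omega_{g,n}$ is holomorphic on $A^n$, and the residues in \eqref{eq:W} can be computed on circles in $A$. For stable forms this holds because there are no residues at the $P_\alpha$, by tameness. For $\omega_{0,1}$ it is clear. For $\tilde\omega_{0,2}$ take the circles $|Y_1|=\epsilon$ and $|U_2|=\epsilon$, on which both prescribed expansions converge. Moreover each $\tilde\omega_{g,n}$ has zero period around $A$ in each variable; for $\omega_{0,1}$ the reason is that $V$ has no constant term. So on the round annulus we have the Laurent expansion
\begin{equation}\label{eq:Laurent}
\tilde w_g(Y_1,\dots,Y_n)=\sum_{\mu\in(\bZ_{\ne0})^n}W_g(\mu)\prod_i\mu_iX_i^{\mu_i}.
\end{equation}

\begin{prop}\label{prop:B}
$W$ is glued from $W^+$ and $W^-$.
\end{prop}
\begin{proof}
(G1). Consider the disjoint disks $|Y|\ge\epsilon$ and $|U|\ge\epsilon$ in $\bP^1$, with the coordinates $Y$ and $U$ respectively. They contain all the $P_\alpha$. In these coordinates $dx$, $dy$, $B$ and the simple zeros $P_\alpha$ are holomorphic in $\bq$, including at $q_*=0$. Between the two disks,
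\[
B=-\frac{q_*\,dY_1\,dU_2}{(Y_1U_2-q_*)^2}.
\]
The recursion \eqref{eq:TR} uses only these data, so on the two disks $\omega_{g,n}$ is holomorphic in $\bq$ too.

At $q_*=0$ the kernel between the disks vanishes. By induction, $\omega_{g,n}$ then vanishes unless all its arguments lie in one disk. On the first disk it is the form of the half curve of $(r,\bp,V_+)$. On the second it is $(-1)^n$ times the form of the half curve of $(m,-\bp,V_-)$, because $dy=-dU/U$. On that disk $X=q_*/X'$, where $X'=Ue^{V/\bp}$ tends to the function $X$ of the second half curve. So the term subtracted in $\tilde\omega_{0,2}$ also vanishes between the disks in the limit.

Now compute \eqref{eq:W} on $|Y_i|=\epsilon$ if $\mu_i>0$, and on $|U_i|=\epsilon$ if $\mu_i<0$. In the second case $X_i^{-\mu_i}=q_*^{|\mu_i|}(X_i')^{-|\mu_i|}$, and the reversed orientation of the circle cancels the sign of $1/\mu_i$. This proves (G1).

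(G2). Let $C$ be a circle $|X|=\text{const}$ in the round annulus, and take $Y_1,\dots,Y_n$ in that annulus with larger $|X_i|$. We compute
\begin{equation}\label{eq:neck}
\frac1{2\pi i}\oint_C\frac12\,\Theta_g(Y;Y_I)\frac{dX}X
\end{equation}
in two ways.

First, the poles enclosed by $C$ are $Y=0$ and $m$ of the $P_\alpha$. The residues at the $P_\alpha$ vanish by Lemma \ref{lma:loop}. At $Y=0$ only the two terms of $\Theta_g$ containing $w_0(Y)=V$ contribute a pole. So \eqref{eq:neck} equals $\Res_{Y=0}V\omega_{g,n+1}(Y,Y_I)$. For $\partial=q_*\partial/\partial q_*$ we can take $\Lambda=-V_-(q_*/Y)$ in Lemma \ref{lma:var}, which identifies this residue with $\delta\omega_{g,n}=\delta\tilde\omega_{g,n}$. Here we suppress the factor $\prod_idX_i/X_i$. By \eqref{eq:Laurent}, the coefficient of $\prod_i\mu_iX_i^{\mu_i}$ in \eqref{eq:neck} is the left side of (G2).

Second, \eqref{eq:neck} is the constant term in $X$ of \eqref{eq:split}. Substitute \eqref{eq:Laurent} and $K(X,X_i)=\sum_{k>0}k(X/X_i)^k$, and take the same coefficient. The first term of \eqref{eq:split} gives $-\sum_{d>0}d^2W_g^{(2)}(d,-d;\mu)$. The $i$-th summand of the second term gives $|\mu_i|W_g(\mu)$ if $\mu_i<0$, and zero otherwise. The third term has only positive powers of $X$. The total is the right side of (G2). The sums converge locally uniformly in $\bq$ for $q_*\neq0$, so by Cauchy's formula (G2) holds for the Taylor series.
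\end{proof}

\subsection{A formal Laplace transform}\label{sec:laplace}
We now interpolate the residues \eqref{eq:W} by rational functions of $z=\bp/\mu$. Put $s_N=(N-\bp/z)/r$ and define a linear map $\rho$ by
\[
\rho(Y^{rk+h})=(-z)^k\frac{\Gamma(s_h+k)}{\Gamma(s_h)}\one_{h,r}\qquad(k\in\bZ,\ 0\le h<r).
\]
This is rational in $z$ and is $O(z^k)$ as $z\to\infty$. For a rational form $\theta=f\,dy$, expand $f$ at $Y=\infty$ and set
\[
\cJ_+\theta=\rho\big(e^{(V-Y^r)/z}f\big).
\]
Since $V-Y^r$ has degree less than $r$, this is a well defined Laurent series in $1/z$. The relation $\rho(Y^{N+r})=-zs_N\,\rho(Y^N)$ says that $\cJ_+$ vanishes on the forms
\begin{equation}\label{eq:exact}
d\xi+\xi\,dx/z=e^{-x/z}d(e^{x/z}\xi),\qquad \xi\text{ rational}.
\end{equation}

Let $R$ be the ring of convergent power series in $\bq$, with $q_*$ inverted in the case of the full curve. The $P_\alpha$ are units of $R$. Call a form $\theta$ \emph{admissible} if $\theta/dx$ is tame and $\theta$ is an $R$-linear combination of the forms $Y^Ndy$ and $dY/(Y-P_\alpha)^k$. By Lemma \ref{lma:loop} and the proof of (G1), the stable $\omega_{g,n}$ are admissible in each variable.

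\begin{lma}\label{lma:J}
Let $\theta$ be admissible.
\begin{enumerate}
\item[(a)] Modulo the forms \eqref{eq:exact}, $\theta$ equals $f\,dy$ for some $f\in R[Y^{\pm1},z^{-1}]$.
\item[(b)] As a series in $\bq$, $\cJ_+\theta$ has coefficients rational in $z$. For $\mu>0$,
\[
(\cJ_+\theta,\gamma_\mu)\big|_{z=\bp/\mu}=\frac1\mu\Res_{Y=0}X^{-\mu}\theta.
\]
\item[(c)] If $\theta$ is regular at $\infty$ and $0<h<r$, then
\[
[z^{-1}](\cJ_+\theta,\one_{h,r})=-\frac1h\Res_{Y=\infty}V^{h/r}\theta.
\]
\end{enumerate}
\end{lma}
\begin{proof}
(a) As $\theta$ has no residues at the $P_\alpha$, we can write $\theta=f_0\,dy+d\xi$. Here $f_0\in R[Y^{\pm1}]$, and $\xi$ is tame with poles only at the $P_\alpha$. Replace $d\xi$ by $-\xi\,dx/z$. The form $\xi\,dx$ is admissible and has poles of lower order at the $P_\alpha$, so we can iterate.

(b) At $z=\bp/\mu$ we have $X^{-\mu}=e^{x/z}$, so both sides vanish on \eqref{eq:exact}. By (a) we may take $\theta=f\,dy$ with $f$ a Laurent polynomial. Each $\bq$-coefficient of $e^{(V-Y^r)/z}f$ lies in $\bC[Y^{\pm1},z^{-1}]$. This gives rationality and reduces the identity to a check on monomials. Let $\mu=ra+h$ with $0\le h<r$. Then $s_h=-a$, and
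\[
(\rho(Y^{rk+h}),\gamma_\mu)=\frac1\mu\frac{(\mu/\bp)^{a-k}}{(a-k)!}=\frac1\mu[Y^0]\,Y^{rk+h-\mu}e^{\mu Y^r/\bp},
\]
where all three terms are zero for $k>a$. Exponents not congruent to $h$ modulo $r$ give zero on both sides.

(c) Write $\theta=f\,dy$. The pairing with $\one_{h,r}$ sees only the monomials $Y^{rk-h}$, and $\rho(Y^{rk-h})=O(z^{k-1})$. In the term $z^{-j}(V-Y^r)^jf/j!$ they occur only with $k\le j$. So only $Y^{rj-h}$ contributes to $z^{-1}$, and it does so with the factor
\[
\frac{(-1)^{j-1}\Gamma(j-h/r)}{r\,j!\,\Gamma(1-h/r)}=\frac1h\binom{h/r}j.
\]
By the binomial theorem the sum over $j$ is $\frac1h[Y^0]V^{h/r}f$.
\end{proof}

\section{Mirror symmetry}

\subsection{The orbifold Lambert curve}

\begin{prop}[\cite{BHLM14,DLN16}]\label{prop:Lambert}
At $\bq=0$ we have $W_g^+(\mu)=F^+_g(\mu)$ for all $g$ and $\mu$.
\end{prop}
\begin{proof}
Here $X=Ye^{-Y^r/\bp}$. For $(g,n)=(0,1)$ both sides equal $\bp e_\mu/\mu^2$ if $r\mid\mu$, and zero otherwise. For $(g,n)=(0,2)$ we have
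\[
\mu\nu W_0^+(\mu,\nu)=\sum_{k\ge0}ka_k,\qquad a_k=[Y^k]X^{-\mu}\cdot[Y^{-k}]X^{-\nu}.
\]
The numbers $b_k=\nu(\mu+k)a_k$ satisfy $b_{k+r}=\mu(\nu-k)a_k$. Hence $(\mu+\nu)ka_k=b_k-b_{k+r}$, and the sum telescopes:
\[
W_0^+(\mu,\nu)=\frac{b_0+\dots+b_{r-1}}{\mu\nu(\mu+\nu)}
=\frac{e_\mu e_\nu(\one^*_{\mu,r},\one^*_{\nu,r})}{\bp(\mu+\nu)}=F_0^+(\mu,\nu).
\]

Let $f_g(Y_1,\dots,Y_n)=\sum_\mu F_g^+(\mu)\prod_i\mu_iX_i^{\mu_i}$, with $K(X_1,X_2)$ added if $(g,n)=(0,2)$. We prove $f_g=w_g$ by induction on $2g-2+n$, and may assume $2g-2+n>0$. On each residue class of $\mu$ modulo $r$, $F_g^+(\mu)$ is $\prod_ie_{\mu_i}$ times a polynomial in $\mu$. Since $dX/X=(1-rY^r/\bp)\,dy$, we have
\[
\xi_h:=\frac{Y^h}{1-rY^r/\bp}=\delta_{h,0}+\sum_{\mu>0,\ \mu\equiv h}e_\mu X^\mu\qquad(0\le h<r).
\]
So $f_g$ is a linear combination of products of functions $\mathsf D^k\xi_h(Y_i)$ with $k\ge1$. It is therefore rational and tame in each variable, and $f_g\,dx_1$ has poles in $Y_1$ only at the $P_\alpha$.

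Let $\Theta^i$ be the expression $\Theta_g(Y_i;Y_{I\setminus i})$ formed from $f$ in place of $w$. Multiply \eqref{eq:cutjoin} by $\prod_i\mu_iX_i^{\mu_i}$ and sum over $\mu$. To the first term on the right apply
\[
\sum_{\substack{k+l=N\\k,l>0}}kl\,X_i^kX_j^l
=\mathsf D_i\mathsf D_j\frac{X_jX_i^N-X_iX_j^N}{X_i-X_j}
=\mathsf D_i\big(KX_i^N\big)+\mathsf D_j\big(KX_j^N\big),
\]
where $K=K(X_i,X_j)$. By \eqref{eq:split} the result is
\[
\bp\Big(2g-2+n+\frac1r\sum_i\mathsf D_i\Big)f_g=\frac12\sum_i\mathsf D_i\Theta^i,
\]
up to a rational function of the $X_i$ when $(g,n)=(0,3)$. This identity continues analytically in the $Y_i$. For generic $Y_2,\dots,Y_n$, every term other than $\mathsf D_1\Theta^1$ is tame in $Y_1$. Hence $\Theta^1$ is tame in $Y_1$. By the induction hypothesis,
\[
\Theta^1-\Theta_g(Y_1;Y_{I\setminus1})=2V(Y_1)(f_g-w_g).
\]
Lemmas \ref{lma:loop} and \ref{lma:vanish} now give $f_g=w_g$.
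\end{proof}

\subsection{Mirror symmetry for one chart}

\begin{prop}\label{prop:chart}
$W^+=F^+$ and $W^-=F^-$.
\end{prop}
\begin{proof}
The second statement is the first with different parameters, so we work on the half curve $V=V_+$. Fix $0<h<r$, and let $\Lambda$ be the part of $V^{h/r}/h$ of positive degree in $Y$. Define a vector field $\partial$ by $\partial V=\partial_y\Lambda$. By \eqref{eq:mirror},
\[
\partial t^k=[Y^0]\,V^{-k/r}\partial_y\Lambda=\frac1h[Y^0]\,V^{-k/r}\partial_yV^{h/r}=\delta_{hk},
\]
so $\partial=\partial/\partial t^h$. Given $g$ and $\mu$, the form
\[
\theta(Y)=\Res_{Y_1=0}\cdots\Res_{Y_n=0}\ \omega_{g,n+1}(Y,Y_I)\prod_i\frac{X_i^{-\mu_i}}{\mu_i}
\]
is admissible and regular at $\infty$. This includes the case $(g,n)=(0,1)$, where its only pole is at $Y=0$. Consider
\[
\Delta(z)=(\cJ_+\theta,\one_{h,r})-\llangle\frac{\one_{h,r}}{z-\psi},\Phi_{\mu_1},\dots,\Phi_{\mu_n}\rrangle^+_g,
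\]
a power series in $\bq$ whose coefficients are rational in $z$. For $\nu>0$ with $\nu\equiv-h \pmod r$ we have $\gamma_\nu=\frac{re_\nu}\nu\one_{h,r}$. So Lemma \ref{lma:J}(b) gives
\begin{equation}\label{eq:values}
\frac{re_\nu}\nu\,\Delta(\bp/\nu)=W_g^+(\nu,\mu)-F_g^+(\nu,\mu).
\end{equation}
Lemmas \ref{lma:J}(c) and \ref{lma:var} give
\begin{equation}\label{eq:deriv}
[z^{-1}]\Delta(z)=\frac{\partial}{\partial t^h}\big(W_g^+(\mu)-F_g^+(\mu)\big).
\end{equation}

Let $\mathfrak m=(q_1,\dots,q_{r-1})=(t^1,\dots,t^{r-1})$. Suppose that $W^+\equiv F^+$ modulo $\mathfrak m^k$ for all genera and all winding numbers. For $k=1$ this is Proposition \ref{prop:Lambert}. By \eqref{eq:values}, each coefficient of $\Delta$ of order less than $k$ is a rational function with infinitely many zeros. Hence $\Delta\equiv0$ modulo $\mathfrak m^k$. By \eqref{eq:deriv}, all first derivatives of $W_g^+(\mu)-F^+_g(\mu)$ lie in $\mathfrak m^k$. So $W^+\equiv F^+$ modulo $\mathfrak m^{k+1}$, which completes the induction.
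\end{proof}

\subsection{All genus open mirror symmetry}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:chart}, the families $F$ and $W$ are glued from the same pair. By Lemma \ref{lma:unique} they are equal. In particular $F_g(\mu)$ converges for small $\bq$.
\end{proof}

\subsection{Full descendant open mirror symmetry}\label{sec:desc}
Take $q_*>0$ and $\operatorname{Re}z<0$, so that the integrals below converge. Take $\bp/z\notin\bZ$, so that the correlators and the Gamma functions are finite.

Let $\cL=\mathcal O(\ell_1p_{-m}+\ell_2p_r)$. The path $\SYZ(\cL)$ runs in the $y$-plane from $-\infty-2\pi i\ell_1/m$ to $+\infty+2\pi i\ell_2/r$. By tameness it does not matter on which side it passes the $P_\alpha$. The $K$-theoretic framing of $\cL$ is the product of the equivariant Gamma class and Chern character:
\[
\kappa(\cL)=\sum_{h=0}^{r-1}k_{\ell_2}\Big(\frac hr+\frac\bp{rz}\Big)\one_{h,r}
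+\sum_{h=0}^{m-1}k_{\ell_1}\Big(\frac hm-\frac\bp{mz}\Big)\one_{-h,-m},
\]
where $k_\ell(\chi)=(-z)^{1-\chi}\Gamma(1-\chi)e^{-2\pi i\ell\chi}$. Both definitions extend additively to $K$-theory classes, so it suffices to treat these line bundles. From the definitions,
\begin{equation}\label{eq:Euler}
(\rho(Y^N),\kappa(\cL))=\frac1r\,e^{2\pi i\ell_2s_N}(-z)^{s_N}\Gamma(s_N).
\end{equation}

Define $\rho_-$ like $\rho$, with $(Y,r,\bp,\one_{h,r})$ replaced by $(U,m,-\bp,\one_{-h,-m})$. Expanding $f$ at $U=\infty$, put
\[
\cJ_-(f\,dy)=q_*^{-\bp/z}\rho_-\big(e^{(V-U^m)/z}f\big),\qquad \cJ=\cJ_++\cJ_-.
\]
Since $x=V+\bp\log U-\bp\log q_*$, the proof of Lemma \ref{lma:J}(b) applies to $\cJ_-$. So for admissible $\theta$ the series $q_*^{\bp/z}\cJ_-\theta$ has coefficients rational in $z$, and
\begin{equation}\label{eq:eval}
(\cJ\theta,\gamma_\mu)\big|_{z=\bp/\mu}=\frac1\mu\Res_{Y=0}X^{-\mu}\theta\qquad\text{for all }\mu\in\bZ_{\ne0}.
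\end{equation}

The next lemma is an elementary case of the Gamma series expansion of oscillatory integrals; compare \cite{Ir09,Fang20}.

\begin{lma}\label{lma:Gamma}
For admissible $\theta$ we have $\int_{\SYZ(\cL)}e^{x/z}\theta=(\cJ\theta,\kappa(\cL))$.
\end{lma}
\begin{proof}
Both sides vanish on \eqref{eq:exact}, so let $\theta=f\,dy$ with $f$ a Laurent polynomial. Put $\sigma=\bp/z$. If $\varphi=\sum_Nc_NY^N$ is holomorphic on $\bC^*$, then $\varphi e^{-\sigma y}dy$ has the primitive
\[
G_\varphi(y)=\sum_N\frac{c_N\,e^{(N-\sigma)y}}{N-\sigma}.
\]
With $\varphi=e^{V/z}f$, our integral is
\[
G_\varphi(+\infty+2\pi i\ell_2/r)-G_\varphi(-\infty-2\pi i\ell_1/m).
\]
Write the first term as $G_\varphi(0)$ plus an integral starting at $0$, and expand $e^{(V-Y^r)/z}f$ into monomials. Since $V-Y^r$ has degree less than $r$, dominated convergence lets us evaluate term by term. For $\varphi=e^{Y^r/z}Y^N$ the value is the right side of \eqref{eq:Euler}. Indeed, if $\operatorname{Re}s_N>0$, then $G_\varphi$ vanishes at $\operatorname{Re}y=-\infty$ and the value is Euler's integral; and both expressions are meromorphic in $\sigma$. So the first term is $(\cJ_+\theta,\kappa(\cL))$. In the variable $\log U=\log q_*-y$, the same argument shows that the second term, with its sign, is $(\cJ_-\theta,\kappa(\cL))$.
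\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
Let $n=n_1+n_2$, and apply $\cJ$ to each variable of $\omega_{g,n}$ in turn. We claim that
\begin{equation}\label{eq:master}
(\cJ^{\otimes n}\omega_{g,n},\,a_1\otimes\dots\otimes a_n)
=\llangle\frac{a_1}{z_1-\psi},\dots,\frac{a_n}{z_n-\psi}\rrangle_g.
\end{equation}
It suffices to take each $a_i$ in the basis $\{\one^*_{h,r},\one^*_{h,-m}\}$. Remove from both sides the factor $q_*^{-\bp/z_i}$ for each $a_i$ supported at $p_{-m}$. Both sides become series in $\bq$ whose coefficients are rational in $z_1,\dots,z_n$. Each $a_i$ is proportional to $\gamma_{\mu_i}$ for infinitely many $\mu_i$. By \eqref{eq:eval} and Theorem \ref{thm:main}, the two sides agree at all the points $z_i=\bp/\mu_i$. These points form a product of infinite sets, so \eqref{eq:master} follows.

Now take $a_i=\kappa(\cL_i)$ in the first $n_1$ places and apply Lemma \ref{lma:Gamma}. In the last $n_2$ places take $a_{n_1+j}=\gamma_{\mu_j}$ and $z_{n_1+j}=\bp/\mu_j$, and apply \eqref{eq:eval} and \eqref{eq:open}. This gives the coefficient of $\prod_jX_{n_1+j}^{\mu_j}$ in the theorem.
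\end{proof}

\begin{remark}\label{rem:signs}
The formula for $\kappa$ printed in \cite[Section 5.4]{LYZ} has the opposite sign of $c_1/z$ in the Gamma class, and the opposite sign of the age in the Chern character. The property of $\kappa$ used there is $\int_{\SYZ(\cL)}e^{W_T/z}dy=(I^T,\kappa(\cL))$, where $I^T$ is the equivariant $I$-function. Term by term, $I^T$ is $\cJ(dy)$, and its components are linearly independent functions of $\bq$. By Lemma \ref{lma:Gamma}, the class defined above is therefore the only one with this property.
\end{remark}

\end{document}
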